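\documentclass[12pt,aps,prd,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{slashed}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\K}{{\cal K}}
\newcommand{\J}{{\cal J}}
\newcommand{\N}{{\cal N}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Non-Abelian Carroll--Field--Jackiw term in a Rarita-Schwinger model to all orders in the Lorentz-breaking vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-loop non-Abelian Carroll--Field--Jackiw (CFJ) term induced by a massive spin-3/2 field without expanding in the constant axial vector $b_\mu$. Its integrand is the divergence of an elementary function, which we find explicitly. It follows that no order in $b_\mu$ diverges logarithmically. A cutoff leaves one quadratic divergence and a finite part, and we give both in closed form for $b^2>-9m^2/16$, that is, up to the point where the field equations cease to be hyperbolic. A one-parameter family of regulators yields a continuum of finite values, while the 't~Hooft-Veltman scheme yields zero to all orders. We also obtain the unambiguous static contribution of a medium with arbitrary temperature and chemical potential, exactly in a purely spatial or purely temporal $b_\mu$.
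\end{abstract}

\maketitle

\section{Introduction}

The Lorentz-violating (LV) extension of the standard model \cite{ColKost} contains two closely related CPT-odd operators, the axial term $\bar\psi\slashed{b}\gamma_5\psi$ and the Carroll--Field--Jackiw (CFJ) term \cite{CFJ}. A fermion loop turns the former into the latter, with a finite coefficient that depends on the regularization \cite{ColKost,JK}. The same happens for the non-Abelian CFJ term \cite{ColMac,YM}. For Dirac fermions the problem has been solved beyond the linear approximation. P\'erez-Victoria \cite{PV} and Chung \cite{Chung} kept all orders in $b_\mu$ and found that the value $3/(16\pi^2)$ of Jackiw and Kosteleck\'y \cite{JK} is not corrected for $|b^2|<m^2$.

Much less is known for the spin-3/2 Rarita-Schwinger (RS) field \cite{RS}. Its LV extension was introduced in \cite{Abel}, and the massless case was treated in \cite{massless}. Gomes, Lima, Mariz, Nascimento and Petrov \cite{GLMNP} calculated the non-Abelian CFJ term of the massive theory with one insertion of $b_\mu$. They obtained $\kappa_\alpha=61g^2b_\alpha/(54\pi^2)$ with an anticommuting $\gamma_5$ and $\kappa_\alpha=0$ in the 't~Hooft-Veltman scheme, and they suggested that further values should be possible. Recently, Ara\'ujo, Brito, Lima, Mariz and Petrov \cite{thermal} heated the Abelian version of this model and found a coefficient growing as $T^2$. Their calculation is also linear in $b_\mu$, and it assumes zero chemical potential. The experience with Dirac fermions says little about the higher orders. The RS propagator grows with the momentum, so each new insertion makes the power counting worse, and new divergences could appear at every order.

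Here we solve the model of \cite{GLMNP} to all orders in $b_\mu$. We start from the known expression of a Chern-Simons coefficient through the winding density of the propagator \cite{IM,CL,GJK,KV}. Our main result is a closed form of this density for the RS field, Eqs.~(\ref{F})--(\ref{main}). It gives the exact vacuum coefficient (\ref{cut}), its ambiguity (\ref{family}), and the exact contribution of a hot and dense medium (\ref{medium}). Unlike in the Dirac case, the higher orders contribute already in the vacuum. We also prove that the zero of the 't~Hooft-Veltman scheme persists to all orders.

The paper is organized in the following way. In section 2 we invert the LV kinetic operator and find the spectrum. In section 3 we evaluate the CFJ integrand of the two-point and three-point functions. It is integrated in the vacuum in section 4 and in a medium in section 5. Section 6 summarizes the results.

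\section{Lagrangian and exact propagator}

We consider the Lagrangian of \cite{GLMNP},
\begin{equation}
{\cal L}=\bar\psi_\mu\frac{i}{2}\{\sigma^{\mu\nu},\,i\slashed{D}-m-\slashed{b}\gamma_5\}\psi_\nu=\bar\psi_\mu\K^{\mu\nu}(iD)\psi_\nu ,
\end{equation}
where
\begin{equation}
\K^{\mu\nu}(k)=\gamma^{\mu\lambda\nu}(k_\lambda-b_\lambda\gamma_5)+m\gamma^{\mu\nu}.
\end{equation}
Here $m>0$, $D_\mu=\partial_\mu-igA_\mu$ acts in any representation of the gauge group, and $\gamma^{\mu\nu}$, $\gamma^{\mu\lambda\nu}$ are antisymmetrized products of unit weight. The signature is $(+---)$, and the Dirac trace of $\gamma^\kappa\gamma^\lambda\gamma^\mu\gamma^\nu\gamma_5$ is $4i\epsilon^{\kappa\lambda\mu\nu}$. We regard $\K$ as a $16\times16$ matrix. The propagator is $iG$ and the vertex is $ig\Gamma^\lambda$ times a group generator, with
\begin{equation}
\label{ward}
G=\K^{-1},\qquad \Gamma^\lambda=\frac{\partial\K}{\partial k_\lambda},\qquad \frac{\partial G}{\partial k_\lambda}=-G\Gamma^\lambda G .
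\end{equation}

To invert $\K$, take a complex basis $e_I$, $I=1,\dots,4$, with $e_I\cdot e_J=-\delta_{IJ}$. Define Euclidean matrices by $\slashed{e}_I=-i\gamma_I$, and orient the basis so that $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. Up to an overall sign, which cancels in the products $G\Gamma$,
\begin{equation}
\K_{IJ}=i\gamma_{ILJ}\Pi_L-m\gamma_{IJ},\qquad \Pi_L=k_L-b_L\gamma_5 .
\end{equation}
We also need $\tilde\Pi_L=k_L+b_L\gamma_5$, for which $\Pi_L\gamma_I=\gamma_I\tilde\Pi_L$. For generic $b$ and $k$ the basis can be chosen so that
\begin{equation}
b=Be_4,\qquad k=re_3+ze_4 .
\end{equation}
Then $b^2=-B^2$ and $k^2=-r^2-z^2$. The variable $w=iBr$ satisfies
\begin{equation}
w^2=(b\cdot k)^2-b^2k^2=b^2r^2 .
\end{equation}

Let the indices $i,j,l$ take the values $1,2$, and $a,c,d$ the values $3,4$. The matrix $\sigma=-i\gamma_1\gamma_2$ commutes with $\gamma_3$ and $\gamma_4$. On its two-dimensional eigenspaces, $\sigma=\pm1$, we put $\beta=i\sigma B$. There $\beta r=\sigma w$ and $B\gamma_5=\beta\gamma_3\gamma_4$, so that
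\begin{equation}
\slashed{\Pi}\equiv\gamma_a\Pi_a=(r+\beta)\gamma_3+z\gamma_4,\qquad
\tilde{\slashed{\Pi}}\equiv\gamma_a\tilde\Pi_a=(r-\beta)\gamma_3+z\gamma_4 .
\end{equation}
We split the transverse components as $\psi_i=\phi_i+\frac12\gamma_i\chi$, with $\gamma_i\phi_i=0$. The helicity, by which we mean the angular momentum in the $(1,2)$ plane, is $3\sigma/2$ for $\phi_i$ and $\sigma/2$ for $\psi_a$ and $\chi$. Using $\gamma_{acd}=0$, $\gamma_{acj}=\gamma_{ac}\gamma_j$, $\gamma_{icj}=-\gamma_{ij}\gamma_c$ and $\gamma_{ij}\psi_j=-\phi_i+\frac12\gamma_i\chi$, we find
\begin{equation}
\label{blocks}
\bar\psi\K\psi=\bar\phi_i(i\slashed{\Pi}+m)\phi_i+(\bar\psi_a,\ \bar\chi)
\begin{pmatrix}-m\gamma_{ad}& i\gamma_{ac}\tilde\Pi_c-m\gamma_a\\ i\gamma_{cd}\Pi_c-m\gamma_d&\frac12(i\tilde{\slashed{\Pi}}-m)\end{pmatrix}
\begin{pmatrix}\psi_d\\ \chi\end{pmatrix}.
\end{equation}

The helicity-3/2 block is the LV Dirac operator. For the other block we use the two-dimensional identities $\gamma_{ac}\gamma_{cd}=\delta_{ad}$ and $\gamma_{ad}\gamma_d=\gamma_d\gamma_{da}=\gamma_a$. Block inversion gives
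\begin{equation}
\label{prop}
G_{3/2}=\frac{m-i\slashed{\Pi}}{\Delta_3(\sigma w)},\qquad
G_{1/2}=\begin{pmatrix}-\gamma_{ad}/m&0\\0&0\end{pmatrix}+\begin{pmatrix}u_a\\1\end{pmatrix}\Sigma^{-1}\,(\bar u_d,\ 1),
\end{equation}
where $u_a=i\tilde\Pi_a/m-\gamma_a$ and $\bar u_a=i\Pi_a/m-\gamma_a$. Since $\gamma_{cd}\Pi_c\tilde\Pi_d=-2\beta r$, the Schur complement is
\begin{equation}
\Sigma=\frac12(i\tilde{\slashed{\Pi}}-m)+(i\gamma_{cd}\Pi_c-m\gamma_d)u_d=\frac32(\bar m-i\tilde{\slashed{\Pi}}),\qquad \bar m=m+\frac{4\beta r}{3m}.
\end{equation}
Hence $\Sigma^{-1}=\frac23(\bar m+i\tilde{\slashed{\Pi}})/\Delta_1(\sigma w)$. The two denominators are
\begin{subequations}
\label{Deltas}
\begin{eqnarray}
\Delta_3(w)&=&m^2+b^2-k^2+2w,\\
\Delta_1(w)&=&m^2+b^2-k^2+\frac23w+\frac{16w^2}{9m^2}.
\end{eqnarray}
\end{subequations}
Up to a constant factor, $\Delta_n(\sigma w)$ is the determinant of $\K$ in the sector of helicity $n\sigma/2$.

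The spectrum is governed by the parameter
\begin{equation}
v=\sqrt{1+\frac{16b^2}{9m^2}} .
\end{equation}
For $b^\mu=(b_0,\vec0)$ we have $r=|\vec k|$, and the frequencies are
\begin{equation}
\label{timelike}
\omega^2=m^2+(r\pm b_0)^2,\qquad \omega^2=m^2+b_0^2+v^2r^2\pm\frac23b_0r .
\end{equation}
They are never smaller than $m$. For $b^\mu=(0,\vec b)$ we have $B=|\vec b|$, $z$ is the momentum along $\vec b$, and $r^2=k_\perp^2-\omega^2$. The zeros of $\Delta_n(iBr)$ lie at $r=-iM_{n\pm}$, where
\begin{equation}
\label{masses}
M_{3\pm}=B\pm E,\qquad M_{1\pm}=\frac{B/3\pm R}{v^2},
\end{equation}
with $E=\sqrt{z^2+m^2}$ and $R=\sqrt{B^2/9+v^2(E^2-B^2)}$. Thus $\omega^2=k_\perp^2+M_{n\pm}^2$. If $B<3m/4$, these masses are real and $M_{n+}>0>M_{n-}$. If $B>3m/4$, the frequencies have imaginary parts growing linearly with $|z|$, so hyperbolicity is lost.

In both cases the helicity-1/2 waves are superluminal, with limiting speeds $v$ and $1/v$, respectively. This is the counterpart of the Velo-Zwanziger effect \cite{VZ}, which in an electromagnetic background also resides in the helicity-1/2 mode \cite{Rahman}.

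From now on we assume $b^2>-9m^2/16$, and we perform the momentum integrals in a frame where $b_\mu$ is purely temporal or purely spatial. The spectrum is then real and gapped, the Wick rotation is allowed, and ${\rm Re}\,\Delta_n>0$ for all Euclidean momenta.

\section{Two-point and three-point functions}

The quadratic and cubic terms of the effective action $-i\ln{\rm Det}\,\K(iD)$ are the functional traces of $\frac i2g^2(G\,\Gamma\cdot A)^2$ and $-\frac i3g^3(G\,\Gamma\cdot A)^3$. In the first one we keep the term linear in the external momentum, which by (\ref{ward}) comes from $G(k+p)=G-p_\nu G\Gamma^\nu G+\dots$. In the second one we set the external momenta to zero. Both then contain the same tensor,
\begin{equation}
\Theta^{\mu\nu\rho}(k)=\Tr(G\Gamma^\mu G\Gamma^\nu G\Gamma^\rho),
\end{equation}
and they add up to the Lagrangian
\begin{equation}
\label{Leff}
\frac{g^2}{2}\int\frac{d^4k}{(2\pi)^4}\,\Theta^{\mu\nu\rho}\;\tr\Big(A_\mu\partial_\nu A_\rho-\frac23igA_\mu A_\nu A_\rho\Big).
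\end{equation}
Here Tr runs over the vector-spinor indices and tr over the group indices.

Being cyclic, $\Theta^{\mu\nu\rho}$ is the sum of a totally symmetric and a totally antisymmetric tensor. The CFJ term comes from the latter, which we write as $\Theta^{[\mu\nu\rho]}=-i\epsilon^{\alpha\mu\nu\rho}j_\alpha$. In our basis this reads $\Theta_{[IJK]}=\epsilon_{IJKL}j_L$, with $\epsilon_{1234}=1$ and $j=j_Le_L$. After the Wick rotation,
\begin{equation}
\label{kappa}
{\cal L}_{CFJ}=\kappa_\alpha\epsilon^{\alpha\mu\nu\rho}\,\tr\Big(A_\mu\partial_\nu A_\rho-\frac23igA_\mu A_\nu A_\rho\Big),\qquad
\kappa_\alpha=\frac{g^2}{2}\int\frac{d^4k_E}{(2\pi)^4}\,j_\alpha .
\end{equation}
The gauge-invariant ratio of the quadratic and cubic terms therefore holds before the integration, to all orders in $b_\mu$. The routing of $p$ is irrelevant, since changing it adds a derivative of the symmetric tensor $\Tr(G\Gamma^\mu G\Gamma^\rho)$.

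We now calculate $j_\alpha$. As with the winding density of a hedgehog, rotational symmetry turns it into a total derivative. Let $\J_1,\J_2,\J_3$ generate the rotations of vector-spinors that leave $e_4$ fixed, with $[\J_1,\J_2]=i\J_3$. Covariance of $\K$ gives, at $k=re_3+ze_4$,
\begin{equation}
r\Gamma_1=-i[\J_2,\K],\qquad r\Gamma_2=i[\J_1,\K],\qquad [\J_3,\K]=0 .
\end{equation}
In terms of $\J_i'=G\J_i\K$, this means $rG\Gamma_1=-i(\J_2'-\J_2)$ and $rG\Gamma_2=i(\J_1'-\J_1)$. Consequently,
\begin{equation}
r^2[G\Gamma_1,G\Gamma_2]=-2i\J_3+[\J_1',\J_2]+[\J_1,\J_2'] .
\end{equation}
We multiply this by $G\Gamma_a=G\partial_a\K$, where $\partial_3=\partial_r$ and $\partial_4=\partial_z$, and take the trace. Since $\partial_a\J_i'=[\J_i',G\Gamma_a]$, we obtain
\begin{equation}
2r^2\Theta_{[a12]}=-2i\,\Tr(\J_3G\partial_a\K)+\partial_a\Tr(\J_2'\J_1-\J_1'\J_2).
\end{equation}
The first trace is the sum of the logarithmic derivatives of the determinants (\ref{Deltas}), weighted with the helicities. The second one equals $ir\,\Tr(GV)$, where $V=\Gamma_1\J_1+\Gamma_2\J_2$. Therefore
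\begin{equation}
\label{Phi}
\Theta_{[a12]}=\frac{i\,\partial_a\Phi}{2r^2},\qquad
\Phi=r\,\Tr(GV)-\sum_{\sigma=\pm1}\sigma\big[3\ln\Delta_3(\sigma w)+\ln\Delta_1(\sigma w)\big].
\end{equation}
The remaining components $\Theta_{[34i]}$ vanish by invariance under rotations in the $(1,2)$ plane.

Only one trace, with a single propagator, is left. The spinor part of $\J_i$ is $\frac12\gamma_i\tau$, where $\tau=\sigma\gamma_3$ commutes with $\gamma_1,\gamma_2,\gamma_3$. The vector part acts as $(\J_i\psi)_3=i\epsilon_{ij}\psi_j$ and $(\J_i\psi)_j=-i\epsilon_{ij}\psi_3$. With $(\Gamma_i)_{IJ}=i\gamma_{IiJ}$, their respective contributions to $V$ are
\begin{subequations}
\begin{eqnarray}
&&(V^s\psi)_a=-i\gamma_{ad}\tau\psi_d-\frac i2\gamma_a\tau\chi,\qquad (V^s\psi)_l=-\frac i2\gamma_l\gamma_d\tau\psi_d,\\
&&(V^v\psi)_3=2i\tau\psi_3,\qquad (V^v\psi)_4=i\gamma_4\tau\chi+2i\sigma\gamma_4\psi_3,\qquad (V^v\psi)_l=i\tau\psi_l .
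\end{eqnarray}
\end{subequations}
In the variables of (\ref{blocks}), ordered as $(\psi_3,\psi_4,\chi)$, their sum is
\begin{equation}
V_{3/2}=i\sigma\gamma_3,\qquad
V_{1/2}=\frac{i\sigma}{2}\begin{pmatrix}4\gamma_3&2\gamma_4&-1\\2\gamma_4&0&\gamma_4\gamma_3\\-1&\gamma_3\gamma_4&\gamma_3\end{pmatrix}.
\end{equation}
At fixed $\sigma$, the helicity-3/2 sector gives
\begin{equation}
r\,\Tr(G_{3/2}V_{3/2})=\frac{2\sigma(r^2+\sigma w)}{\Delta_3(\sigma w)} .
\end{equation}

In the helicity-1/2 sector, the first term of $G_{1/2}$ leads to the trace of an odd number of Dirac matrices and drops out. For the second term we put $m=1$ for brevity. Then $u_3=\bar u_3=ir-\gamma_3$ and $\gamma_4u_4=\bar u_4\gamma_4=iz\gamma_4-i\beta\gamma_3-1$, so that
\begin{eqnarray}
(\bar u,\ 1)\,V_{1/2}\begin{pmatrix}u\\1\end{pmatrix}
&=&i\sigma\Big[2\gamma_3u_3^2+\{u_3,\gamma_4u_4\}-u_3+\frac12\{\gamma_3,\gamma_4u_4\}+\frac12\gamma_3\Big]\nonumber\\
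&=&i\sigma\Big[i(\beta-7r)+\frac92\gamma_3-2r\tilde{\slashed{\Pi}}\Big].
\end{eqnarray}
We multiply by $\Sigma^{-1}$, take the $2\times2$ trace and use $\tilde{\slashed{\Pi}}{}^2=\Delta_1-\bar m^2$. This gives
\begin{equation}
r\,\Tr(G_{1/2}V_{1/2})=-\frac{4\sigma r}{3}\,\frac{\bar m(\beta-7r)+\frac92(r-\beta)+2r\bar m^2}{\Delta_1(\sigma w)}+\frac83\sigma r^2 .
\end{equation}
The last term cancels in the sum over $\sigma$. Restoring $m$, we have $\Phi=F(w)-F(-w)$, where
\begin{subequations}
\label{F}
\begin{eqnarray}
F(w)&=&\frac{2(r^2+w)}{\Delta_3(w)}+\frac{Q(w)}{\Delta_1(w)}-3\ln\Delta_3(w)-\ln\Delta_1(w),\\
Q(w)&=&\frac{14}{3}w-\frac{16w^2}{9m^2}+r^2\Big(\frac23+\frac{16w}{3m^2}-\frac{128w^2}{27m^4}\Big).
\end{eqnarray}
\end{subequations}
If we write $i\Phi/2=Br^3f$, Eq.~(\ref{Phi}) becomes $j_4=Br^{-2}\partial_r(r^3f)$ and $j_3=-Br\partial_zf$. These are the components of the covariant formula
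\begin{equation}
\label{main}
j_\alpha=\frac{\partial}{\partial k^\lambda}\Big[(b_\alpha k^\lambda-b^\lambda k_\alpha)f\Big],\qquad
f=-\frac{F(w)-F(-w)}{2wr^2},\qquad r^2=\frac{w^2}{b^2}.
\end{equation}
This is the exact CFJ integrand. The function $f$ is even in $w$. It is regular at $w=0$ and at $b^2=0$, because the terms of $F$ that are linear in $w$ and free of $r^2$ cancel: $2+\frac{14}3-6-\frac23=0$. By continuity, (\ref{main}) holds for every $b_\mu$, including a lightlike one.

Let us compare it with the linear approximation. With $\Delta=m^2-k^2$,
\begin{equation}
\label{f0}
f=\frac{40}{9\Delta^2}-\frac{16}{3m^2\Delta}+{\cal O}(b^2).
\end{equation}
The four-dimensional angular average of $j_\alpha$ is then
\begin{equation}
b_\alpha\Big(\frac{40m^2}{3\Delta^3}-\frac{8}{\Delta^2}-\frac{8}{m^2\Delta}\Big).
\end{equation}
This agrees term by term with the sum of the three integrands in Eq.~(22a) of \cite{GLMNP}, taken at $D=4$.

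\section{The coefficient in the vacuum}

We begin with the cutoff $k_E^2<\Lambda^2$. By (\ref{main}), the integral (\ref{kappa}) is a surface term. Putting $r=\Lambda\sin\theta$, $z=\Lambda\cos\theta$ and $s=\sin^2\theta$, we have
\begin{equation}
\label{surface}
\kappa_\alpha(\Lambda)=\frac{g^2b_\alpha}{8\pi^2}\,\langle s^2\Lambda^4f\rangle,\qquad \langle\,\cdots\rangle=\frac1\pi\int_0^\pi d\theta\,(\cdots).
\end{equation}
Let $m=1$ again. Denote by $d_n$ the part of $\Delta_n$ even in $w$, and put $P_n=\Delta_n(w)\Delta_n(-w)$. Then $f=-U-W/r^2$, with
\begin{subequations}
\begin{eqnarray}
U&=&-\frac4{P_3}+\frac{1}{P_1}\Big(\frac{16}{3}d_1-\frac49+\frac{256}{81}w^2\Big),\\
W&=&\frac{2d_3}{P_3}+\frac1{P_1}\Big(\frac{14}3d_1+\frac{32}{27}w^2\Big)-\frac3w\,{\rm artanh}\frac{2w}{d_3}-\frac1w\,{\rm artanh}\frac{2w}{3d_1}.
\end{eqnarray}
\end{subequations}
Introduce $x=v^2-1$ and $Y=1+xs$, which is bounded away from zero. On the sphere, $w^2=\frac9{16}xs\Lambda^2$, $d_3=\Lambda^2+1+\frac9{16}x$ and $d_1=\Lambda^2Y+1+\frac9{16}x$. For large $\Lambda$, therefore, $f$ is a power series in $\Lambda^{-2}$, uniformly convergent in $\theta$. Its first terms follow from
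\begin{subequations}
\begin{eqnarray}
\Lambda^4U&=&\frac{16\Lambda^2}{9}\,\frac{4Y-1}{Y^2}-4-\frac{68+45x}{9Y^2}+\frac{4+6x}{3Y^3}+\frac{4}{9Y^4}+{\cal O}(\Lambda^{-2}),\\
\frac{\Lambda^4W}{r^2}&=&-\frac{4x}{Y}+\frac{2x}{3Y^2}+{\cal O}(\Lambda^{-2}).
\end{eqnarray}
\end{subequations}
The averages $I_n=\langle s^2Y^{-n}\rangle$ are obtained from $\langle(t+xs)^{-1}\rangle=[t(t+x)]^{-1/2}$ by differentiation and partial fractions. They are $I_0=3/8$ and
\begin{equation}
I_1=\frac{v+2}{2v(v+1)^2},\quad I_2=\frac{2v+1}{2v^3(v+1)^2},\quad I_3=\frac{3}{8v^5},\quad I_4=\frac{v^2+5}{16v^7}.
\end{equation}
Substituting them in (\ref{surface}), we arrive at
\begin{equation}
\label{cut}
\kappa_\alpha(\Lambda)=\frac{g^2b_\alpha}{8\pi^2}\Big[-C_2(v)\frac{\Lambda^2}{m^2}+C_0(v)+{\cal O}(\Lambda^{-2})\Big],
\end{equation}
where
\begin{subequations}
\begin{eqnarray}
C_2(v)&=&\frac{8(4v^3+8v^2-2v-1)}{9v^3(v+1)^2},\\
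C_0(v)&=&\frac72-\frac{4}{v(v+1)}+\frac{(39v^2+29)(2v+1)}{18v^3(v+1)^2}-\frac{27v^4-8v^2+5}{36v^7}.
\end{eqnarray}
\end{subequations}

Thus, for any number of insertions, the divergence is at most quadratic and there is no logarithm. This conclusion does not depend on the shape of the cutoff, because only the asymptotic series of $f$ enters the surface term. For small $b_\mu$,
\begin{equation}
C_2=2-\frac{160b^2}{81m^2}+\dots,\qquad C_0=\frac{11}3-\frac{26b^2}{27m^2}+\dots .
\end{equation}
Both series have the radius of convergence $|b^2|=9m^2/16$, set by the singularity at $v=0$, where hyperbolicity is lost.

The derivation of section 3 applies to a Dirac field as well. One drops the terms with $\Delta_1$ in (\ref{F}) and replaces $3\ln\Delta_3$ by $\ln\Delta_3$. Then $\Lambda^4f\to4$ independently of $b_\mu$, and (\ref{surface}) gives $3g^2b_\alpha/(16\pi^2)$, in agreement with \cite{JK,PV,Chung}.

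We now turn to the ambiguity. Let us multiply the integrand of (\ref{kappa}) by $h\big((k_E^2+\eta m^2)/\Lambda^2\big)$, where $\eta$ is real, $h$ is smooth and rapidly decreasing, and $h(0)=1$. A radial integration by parts expresses the result through the sharp cutoff,
\begin{equation}
\kappa_\alpha=-\int_0^\infty\frac{dL}{\Lambda^2}\,h'\Big(\frac{L+\eta m^2}{\Lambda^2}\Big)\,\kappa_\alpha(\sqrt L).
\end{equation}
We insert (\ref{cut}) and let $\Lambda\to\infty$. The remainder in (\ref{cut}) is bounded and tends to zero at infinity, so it drops out. The constant $C_0$ is reproduced, and the term with $C_2$ becomes
\begin{equation}
-C_2\frac{\Lambda^2}{m^2}\int_{\eta m^2/\Lambda^2}^\infty h(y)\,dy=-C_2\frac{\Lambda^2}{m^2}\int_0^\infty h(y)\,dy+\eta C_2+{\cal O}(\Lambda^{-2}).
\end{equation}
Any $h$ with a vanishing integral, for example $h(y)=(1-y)e^{-y}$, therefore gives the finite coefficient
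\begin{equation}
\label{family}
\kappa_\alpha=\frac{g^2b_\alpha}{8\pi^2}\big[C_0(v)+\eta\,C_2(v)\big]=\frac{11+6\eta}{24\pi^2}\,g^2b_\alpha+{\cal O}(b^3).
\end{equation}
Except at the single positive zero of $C_2$, which is $v\approx0.44$, every real multiple of $b_\alpha$ occurs. This proves the expectation of \cite{GLMNP} that other values are possible. The two values found there are matched by $\eta=145/54$ and $\eta=-11/6$. Like all momentum cutoffs, these regulators call for counterterms restoring gauge invariance in the CPT-even sector, but each of them preserves the structure (\ref{kappa}).

Let us finally consider the 't~Hooft-Veltman scheme \cite{tHV,BM}. For Dirac fermions, the vanishing of the linear term is known to follow from the Ward identities \cite{CG,Bonneau}. The following argument covers all orders of the RS model.

In $D$ dimensions, $G$ is a series in $b_\mu$ built from the free $D$-dimensional propagator \cite{Pill}. Equation (\ref{ward}) holds order by order, and the trace is cyclic, so (\ref{Leff}) remains valid. The momentum derivative $\partial^\lambda\Theta^{\mu\nu\rho}$ is a sum of traces of four factors $G\Gamma$. Their total antisymmetrization vanishes, because a cyclic permutation of four objects is odd. Hence
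\begin{equation}
\partial^\lambda\Theta^{[\mu\nu\rho]}=\partial^\mu\Theta^{[\lambda\nu\rho]}+\partial^\nu\Theta^{[\mu\lambda\rho]}+\partial^\rho\Theta^{[\mu\nu\lambda]} .
\end{equation}
Take $\mu,\nu,\rho$ four-dimensional, and contract with the $(D-4)$-dimensional part $\hat k_\lambda$ of the loop momentum. Since $\partial^\mu\hat k_\lambda=0$ and $\partial^\lambda\hat k_\lambda=D-4$, we get
\begin{equation}
(D-4)\Theta^{[\mu\nu\rho]}=\partial^\lambda(\hat k_\lambda\Theta^{[\mu\nu\rho]})-\partial^\mu(\hat k_\lambda\Theta^{[\lambda\nu\rho]})-\partial^\nu(\hat k_\lambda\Theta^{[\mu\lambda\rho]})-\partial^\rho(\hat k_\lambda\Theta^{[\mu\nu\lambda]}).
\end{equation}
At each order in $b_\mu$, the expressions in parentheses are polynomials divided by a power of $k^2-m^2$. Their derivatives integrate to zero in dimensional regularization. The integral of $\Theta^{[\mu\nu\rho]}$ is thus a meromorphic function of $D$ that vanishes for $D\neq4$, and so it vanishes identically:
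\begin{equation}
\label{HV}
\kappa_\alpha=0\qquad\mbox{to all orders in }b_\mu .
\end{equation}

Cyclicity is essential here. The three linear contributions to the two-point function in \cite{GLMNP} are cyclic rearrangements of one trace. In the first scheme of that paper they are in the ratio $43:79:0$, so the value $61/(54\pi^2)$ reflects the lack of cyclicity of that prescription.

\section{Finite temperature and density}

Consider a medium at rest, with temperature $T$ and chemical potential $\mu$. The limit of small external momentum is not unique in a medium \cite{nonan}, and we take the gauge field to be static. Then (\ref{kappa}) holds with the Euclidean frequency summed over $q=(2\ell+1)\pi T-i\mu$.

We do this sum first. It splits into the vacuum integral, treated in section 4, and a remainder, which we denote by $\delta$. The standard formulas are
\begin{equation}
\label{sums}
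\delta\,\frac1{q^2+\omega^2}=-\frac{N(\omega)}{2\omega},\qquad \delta\ln\frac{q^2+\omega^2}{q^2+\omega'^2}=\N(\omega)-\N(\omega'),
\end{equation}
where
\begin{equation}
N(\omega)=\sum_\pm\frac1{e^{(\omega\pm\mu)/T}+1},\qquad \N(\omega)=\int_\omega^\infty N(y)\,dy=T\sum_\pm\ln\big(1+e^{-(\omega\pm\mu)/T}\big).
\end{equation}
The remaining integrals converge exponentially. Hence $\delta\kappa_\alpha$ needs no regulator and has no ambiguity. By (\ref{HV}), it is the whole coefficient in the 't~Hooft-Veltman scheme.

For $b^\mu=(b_0,\vec0)$ we have $z=q$ and $r=|\vec k|$. The spatial integral of $j_4=Br^{-2}\partial_r(r^3f)$ reduces to the values of $\delta\Phi$ at $r=0$ and $r=\infty$. The first one is zero. The second one vanishes by (\ref{F}) and (\ref{sums}), because all the frequencies (\ref{timelike}) grow linearly with $r$. The other components of $j$ are odd in $\vec k$. Therefore
\begin{equation}
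\delta\kappa_\alpha=0\qquad\mbox{for all } b_0,\ T,\ \mu .
\end{equation}
This agrees with the general absence of an equilibrium current along a magnetic field \cite{Yamamoto}.

For $b^\mu=(0,\vec b)$ we have $r^2=q^2+k_\perp^2$. The components of $j$ orthogonal to $b$ are odd in $z$ and drop out. To treat $j_4$, we decompose $F(iBr)$ in partial fractions with respect to $r$:
\begin{equation}
F(iBr)=\mbox{(quadratic polynomial)}-\sum\Big[\frac{iM\rho}{r+iM}+n\ln(r+iM)\Big].
\end{equation}
The sum runs over the four masses $M=M_{n\pm}$ of (\ref{masses}). The residues follow from (\ref{F}) with $w=BM$ and $r^2=-M^2$, and they give
\begin{equation}
\label{rho}
\rho_{3\pm}=1,\qquad
\rho_{1\pm}=\pm\frac{1}{3R}\Big(M-7B+\frac{8B^2M}{3m^2}+\frac{8BM^2}{m^2}-\frac{64B^2M^3}{9m^4}\Big)_{M=M_{1\pm}} .
\end{equation}
Consequently,
\begin{equation}
r^2j_4=\frac i2\partial_r\Phi=\mbox{const}+\sum M\Big[\rho\,\frac{M^2-r^2}{(r^2+M^2)^2}-\frac{n}{r^2+M^2}\Big].
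\end{equation}
The constant is fixed by the regularity of $j_4$ at $r=0$, so that
\begin{equation}
j_4=\sum\Big[\frac{n-\rho}{M(r^2+M^2)}-\frac{2\rho M}{(r^2+M^2)^2}\Big].
\end{equation}
From (\ref{sums}) and its derivative with respect to $M^2$,
\begin{equation}
\label{perp}
\int\frac{d^2k_\perp}{(2\pi)^2}\,\delta\frac1{r^2+M^2}=-\frac{\N(|M|)}{4\pi},\qquad
\int\frac{d^2k_\perp}{(2\pi)^2}\,\delta\frac1{(r^2+M^2)^2}=-\frac{N(|M|)}{8\pi|M|}.
\end{equation}
We thus obtain, for all $T$, $\mu$ and $B<3m/4$,
\begin{equation}
\label{medium}
\delta\kappa_\alpha=\frac{g^2b_\alpha}{8\pi^2B}\int_0^\infty dz\sum_{n=1,3}\sum_\pm(\pm)\Big[\rho_{n\pm}N(|M_{n\pm}|)-(n-\rho_{n\pm})\frac{\N(|M_{n\pm}|)}{|M_{n\pm}|}\Big].
\end{equation}

Let us first examine the linear approximation. There $M_{1\pm}=B/3\pm E$ and $\rho_{1\pm}=\frac13\pm B\big(\frac{8E}{3m^2}-\frac{20}{9E}\big)$. Using $\int_0^\infty dz\,\N(E)=\int_0^\infty dz\,z^2N(E)/E$, we find
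\begin{equation}
\label{linear}
\delta\kappa_\alpha=\frac{g^2b_\alpha}{18\pi^2}\int_0^\infty dz\Big[5N'(E)+\frac{12(2E^2-m^2)}{m^2E}N(E)\Big]+{\cal O}(b^3).
\end{equation}
At $\mu=0$ we integrate the first term by parts and put $E=2\pi Ty$ and $m=2\pi T\xi$. This gives
\begin{equation}
\delta\kappa_\alpha=\frac{2g^2T^2b_\alpha}{9m^2}\int_\xi^\infty dy\Big[\frac{12(2y^2-\xi^2)(1-\tanh\pi y)}{\sqrt{y^2-\xi^2}}-10\pi^2\xi^2\sqrt{y^2-\xi^2}\,\frac{\tanh\pi y}{\cosh^2\pi y}\Big].
\end{equation}
By the identities $1+\cosh2\pi y=2\cosh^2\pi y$ and $(1-\tanh\pi y)(1-e^{2\pi y})=-2\tanh\pi y$, this integral is the function in Eq.~(21) of \cite{thermal}. The polarization tensor carries the coefficient $2\delta\kappa_\alpha$, so we recover the result of that paper at every temperature.

The linear approximation can fail even for small $B$. At $T=0$ and $\mu>m$, Eq.~(\ref{linear}) gives
\begin{equation}
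\delta\kappa_\alpha=\frac{g^2b_\alpha}{18\pi^2}\Big(\frac{12\mu p_F}{m^2}-\frac{5\mu}{p_F}\Big),\qquad p_F=\sqrt{\mu^2-m^2},
\end{equation}
which diverges as $\mu\to m$. The exact result (\ref{medium}) stays finite there, being the integral of a bounded function over a finite interval.

Finally, let $T\to\infty$ at fixed $\mu/T$, $B$ and $m$. The leading contribution to (\ref{medium}) comes from $z\sim T$ and from the last two terms of $\rho_{1\pm}$. Put $y=R/v^2$, so that $|M_{1\pm}|=y\pm B/(3v^2)$ and $dz\simeq v\,dy$, and let $H(y)=N(y)+\N(y)/y$. The sum in (\ref{medium}) becomes
\begin{equation}
\frac{B}{3m^2v^2y}\Big[16y^2H-\frac{128B^2}{27m^2v^2}(y^3H)'\Big].
\end{equation}
We have $\int_0^\infty dy\,(y^3H)'/y=\int_0^\infty dy\,yH=\pi^2T^2/3+\mu^2$ and $B^2=\frac9{16}m^2(1-v^2)$. Therefore
\begin{equation}
\delta\kappa_\alpha\simeq\frac{g^2b_\alpha}{27m^2}\,\frac{7v^2-1}{v^3}\Big(T^2+\frac{3\mu^2}{\pi^2}\Big).
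\end{equation}
The higher orders in $b_\mu$ produce no higher power of $T$, although power counting would allow it. They do change the coefficient, which reverses its sign at $B^2=27m^2/56$ and diverges as $B\to3m/4$.

\section{Summary}

We have calculated the one-loop non-Abelian CFJ term of the massive LV Rarita-Schwinger model exactly in $b_\mu$. The two-point and three-point functions share one integrand, and this integrand is the total derivative (\ref{main}). This explains the cancellation of the poles in the cyclic scheme of \cite{GLMNP}, and it excludes logarithmic divergences at every higher order. A generic cutoff leaves a quadratic divergence. The regulators that remove it give the continuum of finite values (\ref{family}), and the 't~Hooft-Veltman scheme gives zero to all orders. The expansion in $b_\mu$ converges for $|b^2|<9m^2/16$, a limit set by the helicity-1/2 modes.

The contribution of a medium is free of this ambiguity. It vanishes for a temporal $b_\mu$ and is given by (\ref{medium}) for a spatial one. This extends the result of \cite{thermal} to non-Abelian fields, to nonzero density and to all orders in $b_\mu$.

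We have not treated time-dependent fields in a medium, nor, beyond the linear order, a vector $b_\mu$ having both temporal and spatial components in its rest frame. The second problem requires only a different integration of (\ref{main}). The propagator (\ref{prop}) may also be useful for the gravitational Chern-Simons term proposed in \cite{GLMNP}.

\end{document}
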